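# An elementary proof of the uniqueness of finite-dimensional absorbing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chigogidze and Zarichnyi proved that two $n$-dimensional absorbing sets for the same class are homeomorphic, and deduced a characterization of the pseudo-boundary $\sigma_n^{2n+1}$. Their proof rests on the characterization and $Z$-set unknotting theorems for Nöbeling spaces. We give a short back-and-forth proof that uses only textbook general topology and dimension theory.

## 1. Introduction

### The theorem

Fix $n\ge 0$. Maps are continuous and covers are open. An *$n$-space* is a separable metrizable space of dimension at most $n$. We write $X\in AE(n)$ if every map into $X$ from a closed subset of an $n$-space extends over that space. Two maps into $X$ are *$\mathcal U$-close* if their values at each point lie in a common member of the cover $\mathcal U$. Approximation always refers to this notion.

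A map *avoids* a closed set $Z\subset X$ if the closure of its image misses $Z$. By normality, all sufficiently close maps then avoid $Z$ too. A closed set $Z$ is a *$Z$-set* if $\mathrm{id}_X$ can be approximated by maps whose images miss $Z$. It is a *strong $Z$-set* if $\mathrm{id}_X$ can be approximated by maps avoiding $Z$. The union of a strong $Z$-set and a $Z$-set is a $Z$-set: push off the first, then push off the second by much less. A *$Z$-embedding* is an embedding onto a $Z$-set.

Let $\mathcal K$ be a class of separable metrizable spaces that is topological, finitely additive and hereditary with respect to closed subspaces. Let $\mathcal K(n)$ consist of its members of dimension at most $n$. An $n$-space $X$ is a *$\mathcal K(n)$-absorbing set* if:

1. $X\in AE(n)$;
2. $X$ is a countable union of strong $Z$-sets;
3. $X$ is a countable union of closed subsets belonging to $\mathcal K$;
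4. $X$ is *strongly $\mathcal K(n)$-universal*: if $C\in\mathcal K(n)$ and $g\colon C\to X$ restricts to a $Z$-embedding on a closed set $D$, then $g$ can be approximated by $Z$-embeddings that agree with $g$ on $D$.

Condition 3 is the usual meaning of $X\in\mathcal K_\sigma$ in this theory.

**Theorem** (Chigogidze–Zarichnyi [CZ, Theorem 2.5]). *Any two $\mathcal K(n)$-absorbing sets are homeomorphic.*

### Previous work

Bestvina and Mogilski [BM] proved the infinite-dimensional analogue using the topology of Hilbert space. The proof in [CZ] follows their plan. It enlarges both absorbing sets to complete spaces, recognizes these as the Nöbeling space by the characterization theorem, and runs the argument of [BM] using $Z$-set unknotting and the negligibility of $\sigma Z$-sets.

The characterization and unknotting theorems contain most of the difficulty. The case $n=1$ is due to Kawamura, Levin and Tymchatyn [KLT]. The proof first announced for general $n$ had a gap (see the introduction of [N]). Complete proofs, all long, were given by Ageev [A], Levin [L1, L2] and Nagórko [N]. Dijkstra, Levin and van Mill [DLM] shortened the proofs of the infinite-dimensional characterization theorems, taking unknotting as an input. I know of no earlier proof of the Theorem for general $n$ that avoids the theory of Nöbeling spaces.

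### What is new

The proof in Sections 2–4 uses no characterization, unknotting, negligibility or shrinking theorem, and no completions. Besides standard facts about covers and partitions of unity, it needs three classical facts [E]:

- Every $n$-space embeds in $\mathbb R^{2n+1}$.
- The set of points of $\mathbb R^m$ with at most $n$ rational coordinates is an $n$-space.
- A separable metrizable space that is a countable union of closed $n$-spaces is an $n$-space.

Strong universality immediately gives a back-and-forth construction of a bijection $X\to Y$. The problem is to make it continuous in both directions. To do this we carry along a *bridge*: a space $E$ with maps $X\leftarrow E\to Y$ that both have an exact lifting property. The bridge guarantees that the construction can always be continued near its image in $X\times Y$. One mapping cylinder makes that image thin near a given strong $Z$-set, and this forces continuity there.

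The back-and-forth scheme is that of [BM]. The lifting property is a version of Dold's section extension property [D] and a weakening of Shchepin's $n$-softness. Comparing two spaces through a third that collapses onto both is familiar from simple homotopy theory. The new ingredients are Lemmas 3–5.

## 2. Soft maps

The auxiliary spaces $E,F,K,M,S$ below may be arbitrary topological spaces.

Call a map $\pi\colon K\to S$ *soft* if the following holds. Let $C$ be an $n$-space, $D\subset C$ a closed set, and $u\colon C\to S$ a map. Then every lift of $u$ defined on an open neighbourhood of $D$ agrees on $D$ with a lift defined on all of $C$.

By first enlarging $D$ to a closed neighbourhood, we can make the two lifts agree near $D$. Hence compositions of soft maps are soft. Pullbacks of soft maps are clearly soft. Taking $D=\emptyset$ shows that a soft map to an $n$-space has a section.

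For maps $\alpha\colon S\to E$ and $\beta\colon S\to K$, the *double mapping cylinder* is
$$M(\alpha,\beta)=E\ \sqcup\ \big(S\times(0,1)\big)\ \sqcup\ K .$$
It has a height function $t$ with values in $[0,1]$, equal to $0$ on $E$ and $1$ on $K$. We give it the coarsest topology for which $t$ and the natural projections
$$\{t<1\}\to E,\qquad \{0<t<1\}\to S,\qquad \{t>0\}\to K$$
are continuous.

**Lemma 1.** *Suppose $\pi\colon K\to S$ is soft and $\pi\beta=\mathrm{id}_S$. Then the collapse $M(\alpha,\beta)\to E$, given by the identity on $E$, by $\alpha$ on the cylinder and by $\alpha\pi$ on $K$, is soft.*

*Proof.* The collapse is continuous on each of the open sets $\{t<1\}$ and $\{t>0\}$. Let $C$ be an $n$-space and $u\colon C\to E$ a map. A lift of $u$ over an open set $N$ amounts to a pair of maps $t\colon N\to[0,1]$ and $k\colon P\to K$, where $P=\{t>0\}$, such that
$$\alpha\pi k=u\ \text{ on }P,\qquad k=\beta\pi k\ \text{ on }\{0<t<1\}. \tag{1}$$
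Let such a pair be given, with $N$ containing a closed set $D$. Choose $\lambda\colon C\to[0,3]$ equal to $0$ on $D$ and to $3$ outside $N$.

Within $P$, the formulas
$$k\ \text{ on }\{\lambda<3/2\},\qquad \beta\pi k\ \text{ on }\{\lambda>3/2\}\cup\{t<1\}$$
are compatible, and define a lift of $\pi k$ on an open set. Since $\pi$ is soft, there is $k'\colon P\to K$ with $\pi k'=\pi k$ and
$$k'=k\ \text{ on }\{\lambda\le1\},\qquad k'=\beta\pi k\ \text{ on }\{\lambda\ge2\}\cup\{t\le1/2\}.$$
Let $\mu$ be the piecewise linear function with values $1,2,2,0$ at $0,1,2,3$. Put $t'=\min\{1,\mu(\lambda)t\}$ on $N$ and $t'=0$ elsewhere. Then $t'$ is continuous on $C$, and $\{t'>0\}\subset P$.

Consider a point where $0<t'<1$. If $\lambda\le1$ there, then $t<1$. If $1\le\lambda\le2$, then $t<1/2$. In these cases, and also if $\lambda\ge2$, we get $k'=\beta\pi k=\beta\pi k'$. Thus $t'$ and the restriction of $k'$ to $\{t'>0\}$ satisfy (1). They define a lift over $C$ that agrees with the given one on $D$. ∎

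The next lemma is classical general position.

**Lemma 2.** *Let $\nu\subset\mathbb R^m$ be the set of points with at most $n$ rational coordinates. Let $C$ be an $n$-space, and let $w\colon C\to\mathbb R^m$ and $\eta\colon C\to(0,\infty)$ be maps. Then there is a map $w'\colon C\to\nu$ with $|w'-w|<\eta$.*

*Proof.* Take a countable star-finite cover $\{C_i\}$ with no point in more than $n+1$ members. If it is fine enough, we can choose points $v_i\in\mathbb R^m$ with $|v_i-w|<\eta$ on $C_i$, and with all their coordinates together algebraically independent over $\mathbb Q$. Put $w'=\sum\varphi_iv_i$ for a subordinate partition of unity.

Suppose some $n+1$ coordinates of $w'(c)$ form a rational vector $\rho$. Project the at most $n+1$ points $v_i$ with $\varphi_i(c)>0$ to these coordinates and subtract $\rho$. The resulting vectors in $\mathbb R^{n+1}$ are linearly dependent, although their entries are algebraically independent. This is impossible. ∎

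**Lemma 3.** *Let $X\in AE(n)$ be an $n$-space and $\mathcal U$ a cover of $X$. There are an open neighbourhood $G$ of the diagonal in $X\times X$, a space $F\supset G$, and $\mathcal U$-close soft maps $a,b\colon F\to X$ extending the first and second projections of $G$.*

*Proof.* Put $m=3n+2$ and embed $X$ in $\mathbb R^{2n+1}\times\{0\}\subset\mathbb R^m$. This plane misses $\nu$, so $X$ is closed in $T=X\cup\nu$. The open subset $\nu$ is an $F_\sigma$ in $T$, so $T$ is an $n$-space. Hence there is a retraction $r\colon T\to X$.

For $U\in\mathcal U$ choose an open set $\widehat U\subset\mathbb R^m$ with $\widehat U\cap T=r^{-1}(U)$. Let $\widehat K\subset\mathbb R^m\times\mathbb R^m$ be the open set of pairs $(z,z')$ such that the segment $[z,z']$ lies in some $\widehat U$. Put $K=\widehat K\cap(T\times T)$.

We claim that both projections $\pi_1,\pi_2\colon K\to T$ are soft. By symmetry, consider $\pi_1$. Let $C$ be an $n$-space, and let $(u,v)$ be a lift of $u\colon C\to T$ on an open neighbourhood $N$ of a closed set $D$. Choose $\lambda\colon C\to[0,1]$ equal to $1$ on $D$ and with support in $N$. Put $w=u+\lambda(v-u)$ on $N$ and $w=u$ elsewhere. Then $(u,w)$ maps $C$ into $\widehat K$. Modify $w$ on $C\setminus D$ by Lemma 2, with
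$$\eta(c)=\min\Big\{1,\ \operatorname{dist}(c,D),\ \operatorname{dist}\big((u(c),w(c)),\,\mathbb R^{2m}\setminus\widehat K\big)\Big\}.$$
This gives a continuous lift $C\to K$ that equals $(u,v)$ on $D$, proving the claim.

Let $\Delta\colon T\to K$ be the diagonal and put $F=M(r,\Delta)$. Lemma 1, applied to $\pi_1$ and to $\pi_2$, gives two soft collapses $a,b\colon F\to X$. They coincide outside $K$, and on $K$ they are $r\pi_1$ and $r\pi_2$. So they are $\mathcal U$-close. Take $G=K\cap(X\times X)$. ∎

## 3. Bridges

Let $X,Y\in AE(n)$ be $n$-spaces, with metrics denoted by $d$. A *bridge* is a space $E$ with soft maps $p\colon E\to X$ and $q\colon E\to Y$. Write $|E|=(p,q)(E)\subset X\times Y$. For example, $X\times Y$ is a bridge, because $X,Y\in AE(n)$.

A bridge *carries* a map $g\colon Y\to X$ if $g=ps$ for some section $s$ of $q$. Carrying a map $X\to Y$ is defined symmetrically.

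For $R\subset X\times Y$ and covers $\mathcal U,\mathcal V$ of $X,Y$, let $R[\mathcal U,\mathcal V]$ be the union of the boxes $U\times V$ that meet $R$, where $U\in\mathcal U$ and $V\in\mathcal V$. Write $R\Subset W$ if $R[\mathcal U,\mathcal V]\subset W$ for some covers. Common refinements and star refinements give two rules:

- If $R\Subset W_1$ and $R\Subset W_2$, then $R\Subset W_1\cap W_2$.
- If $R\Subset W$, then $R[\mathcal U,\mathcal V]\Subset W$ for all sufficiently fine $\mathcal U,\mathcal V$.

**Lemma 4 (thinning).** *Let $E$ be a bridge that carries $g\colon Y\to X$, with $|E|\Subset W$. Let $Z\subset Y$ be a strong $Z$-set and let $\varepsilon>0$. Then there are an open set $O\supset Z$ and a bridge $E'$ carrying $g$ such that*
$$|E'|\Subset W':=\{(x,y)\in W:\ y\notin O\ \text{ or }\ d(x,g(y))<\varepsilon\}.$$

*Proof.* Write $g=ps$ with $qs=\mathrm{id}_Y$. Choose covers with $|E|[\mathcal U,\mathcal V]\Subset W$ and $\operatorname{diam}g(V)<\varepsilon/3$ for all $V\in\mathcal V$. Apply Lemma 3 to $(Y,\mathcal V)$ to get $G,F,a,b$. Choose $\psi\colon Y\to Y$ avoiding $Z$ and so close to the identity that $i(y)=(y,\psi(y))$ always lies in $G$. Thus $ai=\mathrm{id}_Y$ and $bi=\psi$. In particular, $\psi$ is $\mathcal V$-close to the identity.

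Let $E'$ be the double mapping cylinder of
$$E\xleftarrow{\ s\ }Y\xrightarrow{\ i\ }F.$$
Both $s$ and $i$ are sections of soft maps, namely $q$ and $a$. So Lemma 1 gives soft collapses onto *both* ends. Define soft maps
$$p'\colon E'\to E\xrightarrow{\ p\ }X,\qquad q'\colon E'\to F\xrightarrow{\ b\ }Y.$$
They make $E'$ a bridge. Explicitly,
$$
(p',q')=\begin{cases}
(p(e),\ \psi q(e)) & \text{at } e\in E,\\
(g(y),\ \psi(y)) & \text{at } (y,t)\in Y\times(0,1),\\
(ga(z),\ b(z)) & \text{at } z\in F.
\end{cases}\tag{2}
$$
The section $y\mapsto(y,y)\in G\subset F$ shows that $E'$ carries $g$. Since $|E|$ contains all pairs $(g(y),y)$, each pair in (2) arises from a point of $|E|$ by moving its second coordinate within a member of $\mathcal V$. Hence $|E'|\Subset W$.

Choose an open set $O\supset Z$ with $\overline O\cap\overline{\psi(Y)}=\emptyset$. Let $\mathcal U'$ be a cover of $X$ by sets of diameter less than $\varepsilon/3$. Let $\mathcal V'$ be a refinement of $\mathcal V$ with no member meeting both $O$ and $\psi(Y)$.

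Suppose that $y\in O$ and that $(x,y)$ lies in one $(\mathcal U',\mathcal V')$-box with a point of $|E'|$. The second coordinate of that point is not in $\psi(Y)$, so by (2) the point has the form $(ga(z),b(z))$. Therefore
$$d(x,g(y))\le d(x,ga(z))+d(ga(z),gb(z))+d(gb(z),g(y))<\varepsilon .$$
Together with $|E'|\Subset W$, this proves $|E'|\Subset W'$. ∎

**Lemma 5 (reversing).** *Let $E$ be a bridge that carries $g\colon Y\to X$, with $|E|\Subset W$, and let $B\subset Y$. If a closed embedding $g'\colon B\to X$ is sufficiently close to $g|B$, then some bridge $E'$ with $|E'|\Subset W$ carries a map $f\colon X\to Y$ with $fg'=\mathrm{id}_B$.*

*Proof.* Write $g=ps$ with $qs=\mathrm{id}_Y$, and choose covers with $|E|[\mathcal U,\mathcal V]\Subset W$. Apply Lemma 3 to $(X,\mathcal U)$ to get $G,F,a,b$. Put
$$E'=\{(z,e)\in F\times E:\ b(z)=p(e)\},\qquad p'(z,e)=a(z),\quad q'(z,e)=q(e).$$
The projections of $E'$ to $F$ and $E$ are pullbacks of $p$ and $b$, so $p'$ and $q'$ are soft. Since $a$ and $b$ are $\mathcal U$-close, $|E'|\subset|E|[\mathcal U,\mathcal V]\Subset W$.

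Take a cover $\mathcal U_0$ of $X$ with $U\times U\subset G$ for all $U\in\mathcal U_0$, and suppose that $g'$ is $\mathcal U_0$-close to $g|B$. Put $A=g'(B)$ and extend $(g')^{-1}\colon A\to Y$ to a map $f_0\colon X\to Y$. The open set $\{x:(x,gf_0(x))\in G\}$ contains $A$. On this open set,
$$x\longmapsto\big((x,gf_0(x)),\ sf_0(x)\big)$$
is a section of $p'$. By softness, it agrees on $A$ with a global section $s'$. Then $f=q's'$ is carried by $E'$ and equals $f_0$ on $A$. ∎

Both lemmas also hold with $X$ and $Y$ interchanged.

## 4. Proof of the Theorem

Let $X$ and $Y$ be $\mathcal K(n)$-absorbing sets. Intersecting the sets in conditions 2 and 3, write $X=\bigcup_{j\ge1}X_j$ and $Y=\bigcup_{j\ge1}Y_j$, where all $X_j$ and $Y_j$ are strong $Z$-sets belonging to $\mathcal K$. Arrange that each set is listed infinitely often.

A *position* consists of:

- a homeomorphism $h\colon A\to B$ between $Z$-sets $A\subset X$ and $B\subset Y$ that belong to $\mathcal K$;
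- a set $W\subset X\times Y$;
- a bridge $E$ with $|E|\Subset W$ that carries an extension of $h$ or an extension of $h^{-1}$.

In any position, the graph of $h$ lies in $|E|$, and hence in $W$. Start with $A=B=\emptyset$ and $E=W=X\times Y$. This bridge carries a constant map $Y\to X$.

**Round $j$.** Suppose the current bridge carries an extension $g\colon Y\to X$ of $h^{-1}$. Apply Lemma 4 with $Z=Y_j$ and $\varepsilon=1/j$. We get an open set $O\supset Y_j$, a set $W'\subset W$, and a bridge $E'$ carrying $g$, such that $|E'|\Subset W'$ and
$$(x,y)\in W',\ y\in O\quad\Longrightarrow\quad d(x,g(y))<1/j. \tag{3}$$

The set $B'=B\cup Y_j$ is a $Z$-set belonging to $\mathcal K(n)$, and $g|B=h^{-1}$ is a $Z$-embedding. By strong universality there is a $Z$-embedding $g'\colon B'\to X$ that extends $h^{-1}$ and is close enough to $g|B'$ for Lemma 5 to apply to $E'$ and $W'$. Put $h'=(g')^{-1}$. Lemma 5 gives a bridge $E''$, with $|E''|\Subset W'$, that carries an extension of $h'$.

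Thus $(h',W',E'')$ is a position, $h'$ extends $h$, and the range of $h'$ contains $Y_j$. Now repeat these steps with $X$ and $Y$ interchanged, using $X_j$. This adds $X_j$ to the domain and leaves a bridge that carries an extension of the inverse homeomorphism, as the next round requires.

**The union.** The partial homeomorphisms increase, so their union is a bijection $H\colon X\to Y$. The sets $W$ decrease, so the graph of $H$ lies in every one of them.

Let $y_0\in Y$. There are arbitrarily large $j$ with $y_0\in Y_j$. For each such $j$, (3) shows that on a neighbourhood of $y_0$ the function $H^{-1}$ is within $1/j$ of a continuous map. Hence $H^{-1}$ is continuous at $y_0$. Symmetrically, $H$ is continuous at every point of $X$. So $H$ is a homeomorphism. ∎

## 5. The characterization of the pseudo-boundary

The proof of the Theorem is complete. We now derive the characterizations stated in [CZ]. Let $\mathcal A_\alpha$ and $\mathcal M_\alpha$ be the absolute additive and multiplicative Borel classes. In particular, $\mathcal M_0$ is the class of compacta and $\mathcal A_1$ is the class of $\sigma$-compact spaces.

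As in [CZ], we take the models from the literature. The following two facts concern existence only, and were not used above.

- For $1\le\alpha<\omega_1$ there are an $\mathcal A_\alpha(n)$-absorbing set $\Lambda_\alpha(n)$ and an $\mathcal M_\alpha(n)$-absorbing set $\Omega_\alpha(n)$ ([Z, Theorem 2.5], [C, Theorem 5.7.21]).
- The Geoghegan–Summerhill pseudo-boundary $\sigma_n^{2n+1}$ is an $\mathcal M_0(n)$-absorbing set (see [GS], [DMM] and [C, §5.6] for this space and its properties).

By the Theorem, conditions 1–4 characterize $\Lambda_\alpha(n)$ and $\Omega_\alpha(n)$. This is [CZ, Theorem 2.7].

A space $X$ has the *discrete $n$-cells property* if every map $I^n\times\mathbb N\to X$ can be approximated by maps that send the cells $I^n\times\{k\}$ to a discrete family. The next lemma is of a standard kind (compare [BM, §1] and [CZ, Proposition 2.4]). We include a proof.

**Lemma 6.** *Let $X\in AE(n)$ be an $n$-space.*

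*(a) If $X$ is a countable union of strong $Z$-sets, then it has the discrete $n$-cells property.*

*(b) If $X$ has the discrete $n$-cells property, then every compact set $A\subset X$ is a strong $Z$-set.*

*Proof.* (a) Let $X=\bigcup_{i\ge1}Z_i$ with each $Z_i$ a strong $Z$-set. Fix a cover $\mathcal U_0$ and put $\psi_0=\mathrm{id}_X$. Inductively choose a star refinement $\mathcal U_i$ of $\mathcal U_{i-1}$, and a map $\psi_i\colon X\to X$ that avoids $Z_i$ and is $\mathcal U_i$-close to $\psi_{i-1}$. At each step take $\mathcal U_{i+1}$ so fine that all maps $\operatorname{St}\mathcal U_{i+1}$-close to $\psi_i$ miss a fixed neighbourhood of $Z_i$.

For $j>i$, the map $\psi_j$ is $\operatorname{St}\mathcal U_{i+1}$-close to $\psi_i$. So every $\psi_j$ is $\mathcal U_0$-close to the identity, and the family $\{\psi_j(X)\}$ is locally finite. Given maps $u_k\colon I^n\to X$, choose $j_1<j_2<\cdots$ so that $\psi_{j_k}(X)$ misses the compact sets $\psi_{j_l}u_l(I^n)$ for $l<k$. The compact sets $\psi_{j_k}u_k(I^n)$ are disjoint and locally finite, so they form a discrete family.

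(b) We make two observations. First, a map into $X$ from a countable disjoint sum of cells of dimension at most $n$ can be approximated by maps avoiding $A$. Regard each cell as a retract of $I^n$, and apply the discrete $n$-cells property to infinitely many copies of each. Only finitely many of the resulting images meet $A$. Keep one copy of each cell whose image misses $A$.

Second, let $C$ be an $n$-space, $D\subset C$ closed, $u\colon C\to X$ a map, and $\mathcal U$ a cover of $X$. Then every map $v\colon D\to X$ sufficiently close to $u|D$ has an extension $\mathcal U$-close to $u$. Indeed, take $G,F,a,b$ from Lemma 3 and extend $v$ arbitrarily over $C$. Near $D$, the pair $(u,v)$ lies in $G$ and lifts $u$ through $a$. Apply softness of $a$ and compose with $b$.

Now let $u\colon P\to X$, where $P$ is a countable locally finite polyhedron of dimension at most $n$. Suppose that $u$ avoids $A$ on the $(k-1)$-skeleton. Choose a closed neighbourhood $Q$ of $A$ missing the image of that skeleton. The part of $u^{-1}(Q)$ in each $k$-simplex lies in a $k$-cell interior to that simplex. Let $D$ be the union of these cells. By the two observations, $u$ has arbitrarily close approximations that avoid $A$ on $D$. Sufficiently close ones avoid $A$ on the whole $k$-skeleton. Induction on $k=0,\dots,n$ shows that every map $P\to X$ can be approximated by maps avoiding $A$.

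Finally, $\mathrm{id}_X$ can be approximated by maps that factor through such polyhedra. In the notation of Lemma 3, take $rw'$, where $w'$ is the approximation to the inclusion $X\subset\mathbb R^m$ constructed in Lemma 2. It factors through the nerve of the cover used there. Hence $A$ is a strong $Z$-set. ∎

**Corollary** ([CZ, Corollary 2.8]). *An $n$-dimensional $\sigma$-compact metrizable space $X\in AE(n)$ is homeomorphic to $\sigma_n^{2n+1}$ if and only if it has the discrete $n$-cells property and is strongly $\mathcal A_1(n)$-universal.*

*Proof.* If $X$ has both properties, it is $\mathcal M_0(n)$-absorbing by Lemma 6(b). The Theorem then gives $X\cong\sigma_n^{2n+1}$.

Conversely, $\Lambda_1(n)$ is $\sigma$-compact and has both properties, by its definition and Lemma 6(a). By the first part it is homeomorphic to $\sigma_n^{2n+1}$, which therefore has both properties too. ∎

## References

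[A] S. M. Ageev, *Axiomatic method of partitions in the theory of Nöbeling spaces I, II, III*, Mat. Sb. 198 (2007), no. 3, 3–50; no. 5, 3–32; no. 7, 3–30.

[BM] M. Bestvina and J. Mogilski, *Characterizing certain incomplete infinite-dimensional absolute retracts*, Michigan Math. J. 33 (1986), 291–313.

[C] A. Chigogidze, *Inverse Spectra*, North-Holland, 1996.

[CZ] A. Chigogidze and M. M. Zarichnyi, *Characterizing the topology of pseudo-boundaries of Euclidean spaces*, arXiv:math/9911128.

[D] A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963), 223–255.

[DLM] J. J. Dijkstra, M. Levin and J. van Mill, *A short proof of Toruńczyk's characterization theorems*, Proc. Amer. Math. Soc. 145 (2017), 901–914.

[DMM] J. J. Dijkstra, J. van Mill and J. Mogilski, *Classification of finite-dimensional universal pseudo-boundaries and pseudo-interiors*, Trans. Amer. Math. Soc. 332 (1992), 693–709.

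[E] R. Engelking, *Dimension Theory*, North-Holland, 1978.

[GS] R. Geoghegan and R. R. Summerhill, *Pseudo-boundaries and pseudo-interiors in Euclidean spaces and topological manifolds*, Trans. Amer. Math. Soc. 194 (1974), 141–165.

[KLT] K. Kawamura, M. Levin and E. D. Tymchatyn, *A characterization of 1-dimensional Nöbeling spaces*, Topology Proc. 22 (1997), 155–174.

[L1] M. Levin, *A Z-set unknotting theorem for Nöbeling spaces*, Fund. Math. 202 (2009), 1–41.

[L2] M. Levin, *Characterizing Nöbeling spaces*, arXiv:math/0602361.

[N] A. Nagórko, *Characterization and topological rigidity of Nöbeling manifolds*, Mem. Amer. Math. Soc. 223 (2013), no. 1048; arXiv:math/0602574.

[Z] M. M. Zarichnyi, *Absorbing sets for n-dimensional spaces in absolute Borel and projective classes*, Sb. Math. 188 (1997), 435–447.
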